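\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Collapse in chemotaxis Navier--Stokes equations]{Finite-time self-similar collapse \\ in the chemotaxis compressible Navier--Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
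Finite-time blow-up of the cell density is proved for the compressible Navier--Stokes equations with viscosity proportional to the density, coupled to a parabolic equation for a chemoattractant, on the three-dimensional torus. The result holds for every total mass and for all adiabatic exponents $1<\gamma<4/3$ with at most one exception. The initial data are smooth and free of vacuum, and they admit no global weak solution satisfying the entropy inequality. In this sense, the exponent $4/3$ in the existence theorem of J\"ungel and Philipp cannot be lowered. The collapse is asymptotically self-similar, and it is governed by the viscous stress instead of inertia. The proof combines a shooting argument for the profile, a Korn inequality with singular weight, and a degree argument.
\end{abstract}

\maketitle

\section{Introduction}

Cells that secrete their own chemoattractant tend to aggregate. In fluid models of early blood vessel formation, this tendency is opposed by the pressure and the viscous stress, and a basic question is whether these forces keep the cell density finite. J\"ungel and Philipp \cite{JuPh26} showed that, for a viscosity proportional to the density and the pressure $\rho^\gamma$, global weak solutions exist on the three-dimensional torus if $\gamma>4/3$. They asked how small $\gamma$ may be and suggested, by analogy with the Keller--Segel equations, that $4/3$ is the limit. We confirm this by constructing smooth solutions that collapse in finite time for $\gamma<4/3$, and we determine the rate and the shape of the singularity.

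\subsection{Model equations}

We consider the cell density $\rho$, the velocity $v$, and the signal concentration $c$ on $\Omega=\R^3/\mathbb{Z}^3$, solving
\begin{align}
  & \pa_t\rho + \diver(\rho v) = 0, \label{1.rho} \\
  & \pa_t(\rho v) + \diver(\rho v\otimes v) + \na p(\rho)
  = \nu\diver(\rho\D(v)) + \rho\na c - \frac{\rho v}{\zeta}, \label{1.v} \\
  & \pa_t c = \Delta c - c + \rho, \label{1.c}
\end{align}
with initial data $(\rho^0,v^0,c^0)$. Here $\D(v)=\frac12(\na v+\na v^T)$, $p(\rho)=\rho^\gamma$, and $\nu,\zeta>0$. With $h(\rho)=\rho^\gamma/(\gamma-1)$, smooth solutions dissipate the free energy
\begin{align*}
  E_0=\int_\Omega\Big(\frac12\rho|v|^2+h(\rho)+\frac12(|\na c|^2+c^2)-\rho c\Big)dx
\end{align*}
according to
\begin{align}\label{1.E}
  \frac{dE_0}{dt}+\int_\Omega\Big(\nu\rho|\D(v)|^2+\frac{\rho|v|^2}{\zeta}+|\pa_tc|^2\Big)dx=0.
\end{align}
The existence theory of \cite{JuPh26} rests on a lower bound for $E_0$ and on a bound for $\na\sqrt\rho$ in $L^\infty(0,T;L^2(\Omega))$, which comes from the entropy of Bresch and Desjardins (BD entropy) \cite{BrDe03}. Both bounds fail for our solutions.

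\subsection{Mathematical tools}

Let $\tau=T-t$ be the time left until the collapse. If the cells concentrate on the length scale $L=\tau^b$, the ratio of inertial to viscous forces is of order $L^2/\tau$. We look for a collapse with $b>1$, so that this ratio tends to zero. The ansatz
\begin{align*}
  \rho\approx\nu\tau^{-2b-1}R(y),\quad v\approx\tau^{b-1}V(y),\quad
  c\approx\nu\tau^{-1}\Phi(y),\quad y=x/\tau^b,
\end{align*}
leads to the Stokes--Poisson system
\begin{equation}\label{1.prof}
\begin{aligned}
  &(2b+1)R+by\cdot\na R+\diver(RV)=0,\\
  &\diver(R\D(V))+R\na\Phi=P\na R,\qquad -\Delta\Phi=R\quad\mbox{in }\R^3.
\end{aligned}
\end{equation}
If $(2b+1)(\gamma-1)=1$, the pressure is of leading order and
\begin{align*}
  P=\pi(R):=\gamma\nu^{\gamma-2}R^{\gamma-1}.
\end{align*}
In this case, $b>1$ is equivalent to $\gamma<4/3$. If $(2b+1)(\gamma-1)<1$, the pressure is negligible, $P=0$, and $b$ is a nonlinear eigenvalue. We find such an eigenvalue $b_*\in(1,2)$ as well as profiles with pressure for all $1<b<b_*$. The two families together cover all exponents $1<\gamma<4/3$ except $\gamma_*=1+1/(2b_*+1)$.

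There are two obstacles in passing from a profile to a solution. The torus admits no radial solutions with a point singularity, so nonradial perturbations must be controlled. Furthermore, the parabolic equations for $v$ and $c$ become elliptic as $t\to T$, and the viscosity coefficient becomes singular. We use both sides of the inequality $1<b<2$. Since $b>1$, the limiting density $|x|^{-2-1/b}$ is a Muckenhoupt weight, and Korn's inequality holds uniformly up to the collapse. Since $b<2$, the energy of the core grows like $\tau^{b-2}$, and this provides a damping term for the energy of the perturbation, measured relative to the core. We obtain an inequality of the form
\begin{align*}
  \frac{dN^2}{ds}+\frac{2-b}{2}N^2\le C\|\widetilde\sigma\|_{L^2(B_K)}^2+Ce^{-2\kappa_0s},
  \quad s=-\log\tau,
\end{align*}
where $N$ is a weighted Sobolev norm of the perturbation and $\widetilde\sigma$ is the rescaled perturbation of $\log\rho$. The first term on the right-hand side is compact. Hence, only finitely many directions are unstable, and they are removed by a degree argument. The singular limit is handled by weak compactness alone.

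\subsection{State of the art}

For constant viscosity, global weak solutions to the chemotaxis system are known for $\gamma>8/5$ \cite{HuJu24}. For the quasilinear Keller--Segel equations, the exponent $4/3$ separates boundedness \cite{TaWi12} from unboundedness \cite{Win10}. Finite-time blow-up of radial solutions to fully parabolic Keller--Segel systems was proved in \cite{CiSt12,Win13}. These arguments use the gradient-flow structure, which \eqref{1.rho}--\eqref{1.c} does not have.

Smooth imploding solutions to the compressible Navier--Stokes equations with constant viscosity were found by Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS22}, and nonradial ones on the torus by Cao-Labora, G\'omez-Serrano, Shi, and Staffilani \cite{CGSS23}. Viscosities $\rho^\delta$ with $\delta<1/2$ are treated in \cite{CLZ26,GuHu26}. In these works, the profile solves the Euler equations and the viscosity is a perturbation. The self-similar gravitational collapse profiles of \cite{GHJ21,GHJS22} are inviscid as well. For the viscosity $\rho$, known results point towards regularity: large radial solutions stay smooth for $1<\gamma<3$ without a force \cite{CZZ25} and for $4/3<\gamma<3$ with self-gravitation \cite{FHL26}.

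We borrow from \cite{CGSS23,MRRS22} the general scheme of proving decay modulo finitely many directions by means of high-order derivatives, followed by a topological selection of the data. The passage from an inequality with compact remainder to a spectral decomposition is a classical device, see \cite{Hen93}. The profile equations are studied in the homology variables of stellar structure theory \cite{Cha39}, and the uniqueness proof uses the relative entropy of Bresch, Noble, and Vila \cite{BNV15}. The new ingredients are the viscous profiles and the estimates in the regime of vanishing inertia.

\subsection{Definitions}

A triple $(\rho,v,c)$ is called \emph{symmetric} if $\rho$ and $c$ are even and $v$ is odd under $x\mapsto-x$. We identify $\Omega$ with $[-\frac12,\frac12)^3$ and write $B_K$ for the ball of radius $K$ centered at the origin. Our conventions are $(\na v)_{ij}=\pa_jv_i$ and $(\diver M)_i=\sum_j\pa_jM_{ij}$.

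\begin{definition}[Weak solution]
The triple $(\sqrt\rho,\sqrt\rho v,c)$ is a \emph{weak solution} on $[0,T]$ if
\begin{align*}
  \sqrt\rho,\,c\in L^\infty(0,T;H^1(\Omega)),\quad
  \sqrt\rho v\in L^\infty(0,T;L^2(\Omega)),\quad
  \rho^{\gamma/2}\in L^2(0,T;H^1(\Omega)),
\end{align*}
if there is a tensor $\mathbb{T}\in L^2((0,T)\times\Omega)$ such that
\begin{align}\label{1.T}
  \sqrt\rho\,\mathbb{T}=\na(\rho v)-2\sqrt\rho v\otimes\na\sqrt\rho,
\end{align}
and if \eqref{1.rho}--\eqref{1.c} and the initial conditions hold in the sense of distributions, where $\rho\D(v)$ stands for $\frac12\sqrt\rho(\mathbb{T}+\mathbb{T}^T)$.
\end{definition}

This class contains the weak solutions of \cite[Definition 2]{JuPh26}. The effective velocity $w=v+\nu\na\log\rho$ is understood as $\sqrt\rho w=\sqrt\rho v+2\nu\na\sqrt\rho$.

\begin{definition}[Entropy weak solution]
A weak solution is an \emph{entropy weak solution} if, for a.e.\ $t\in(0,T)$,
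\begin{align}\label{1.ent}
  \int_\Omega\Big(\frac\rho2(|v|^2+|w|^2)+2h(\rho)\Big)dx\bigg|_0^t
  &+\nu\int_0^t\int_\Omega\Big(|\mathbb{T}|^2+\frac4\gamma|\na\rho^{\gamma/2}|^2\Big)dxdt'\\
  &\le\int_0^t\int_\Omega\rho(v+w)\cdot\Big(\na c-\frac v\zeta\Big)dxdt'.\nonumber
\end{align}
\end{definition}

Inequality \eqref{1.ent} is the sum of the energy and BD entropy balances of the fluid, and it is an identity for smooth solutions. If $c^0$ is smooth, its right-hand side is finite, because $\rho\in L^\infty(0,T;L^3(\Omega))$ implies that $\na c\in L^\infty(0,T;L^3(\Omega))$.

\subsection{Main results}

Our first result describes the collapse.

\begin{theorem}[Finite-time collapse]\label{thm.col}
There exists $\gamma_*\in(6/5,4/3)$ with the following property. Let $\nu,\zeta>0$, $1<\gamma<4/3$, $\gamma\neq\gamma_*$, and define $b\in(1,2)$ by
\begin{align*}
  2b+1=\frac{1}{\max\{\gamma,\gamma_*\}-1}.
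\end{align*}
Let $(\rho^\flat,v^\flat,c^\flat)$ be any smooth symmetric triple with $\rho^\flat>0$, $c^\flat\ge0$, and let $\eps>0$. Then, for every sufficiently small $T>0$, there are smooth symmetric initial data with $\rho^0>0$, $c^0\ge0$, and
\begin{align}\label{1.data}
  \int_\Omega\rho^0dx=\int_\Omega\rho^\flat dx,\quad
  \|\rho^0-\rho^\flat\|_{L^1}+\|v^0-v^\flat\|_{L^\infty}+\|c^0-c^\flat\|_{L^2}\le\eps,
\end{align}
such that \eqref{1.rho}--\eqref{1.c} has a smooth solution on $[0,T)$ which satisfies, with $\tau=T-t$:
\begin{itemize}
\item[(i)] $C^{-1}(\tau^b+|x|)^{-2-1/b}\le\rho(t,x)\le C(\tau^b+|x|)^{-2-1/b}$ for some $C>0$.
\item[(ii)] Let $(R,V,\Phi)$ be the radial solution to \eqref{1.prof} from Proposition \ref{prop.prof}. Then $\tau^{2b+1}\rho(t,\tau^b\cdot)\to\nu R$ locally uniformly as $t\to T$, and for all $K>0$,
\begin{align*}
  \int_0^T\Big(\|\tau^{1-b}v(t,\tau^b\cdot)-V\|_{C^1(B_K)}^2
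  +\|\tau c(t,\tau^b\cdot)-\nu\Phi\|_{C^1(B_K)}^2\Big)\frac{dt}{\tau}<\infty.
\end{align*}
\item[(iii)] $\|\na\sqrt{\rho(t)}\|_{L^2(\Omega)}\to\infty$ and $E_0(t)\to-\infty$ as $t\to T$.
\end{itemize}
\end{theorem}

Thus, collapse occurs for every mass, however small, and the collapsing data are dense among the symmetric ones in the sense of \eqref{1.data}. By (i), the singularity is integrable and no point mass is formed. By (iii), the solution cannot be continued as a weak solution. The second result shows that no other entropy weak solution avoids the collapse.

\begin{theorem}[Nonexistence of global weak solutions]\label{thm.non}
For the initial data of Theorem \ref{thm.col}, there is no entropy weak solution to \eqref{1.rho}--\eqref{1.c} on $[0,T]$, symmetric or not.
\end{theorem}

We do not treat $\gamma=4/3$, nor the value $\gamma_*$, at which we expect logarithmic corrections to the blow-up rate. Inequality \eqref{1.ent} is not part of the solution concept of \cite{JuPh26}, and we make no claim about weak solutions that violate it.

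The profile is constructed in Section \ref{sec.prof}. Section \ref{sec.col} contains the proof of Theorem \ref{thm.col} and Section \ref{sec.non} that of Theorem \ref{thm.non}.

\section{The self-similar profile}\label{sec.prof}

Let $\langle y\rangle=(1+|y|^2)^{1/2}$, and let $S^\alpha$ be the set of smooth functions on $\R^3$ with $|\na^jF|\le C_j\langle y\rangle^{\alpha-j}$ for all $j\ge0$. We set $\beta=1/b$.

\begin{proposition}[Profile]\label{prop.prof}
There exists $b_*\in(1,2)$ such that \eqref{1.prof} has a smooth radial solution with $R>0$ and $\Phi>0$ in each of the cases
\begin{itemize}
\item[(A)] $b=b_*$ and $P=0$;
\item[(B)] $1<b<b_*$, $\gamma=1+1/(2b+1)$, and $P=\pi(R)$.
\end{itemize}
It holds that $V=(\mu-b)y$, where $\mu$ is an increasing function of $|y|$ with $\mu(0)=\mu_0:=(b-1)/3$. Moreover, $|y|^{2+\beta}R$ has a positive limit as $|y|\to\infty$, and
\begin{align}
  &R\in S^{-2-\beta},\quad 1/R\in S^{2+\beta},\quad \mu-b\in S^{-\beta},\quad\Phi\in S^{-\beta},\label{2.S1}\\
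  &(1-b)V+by\cdot\na V\in S^{1/2-\beta},\quad \Phi+by\cdot\na\Phi\in S^{-1/2-\beta}.\label{2.S2}
\end{align}
\end{proposition}

\begin{proof}
We use a shooting argument with the parameters $(b,P_0)\in(1,2]\times[0,\infty)$. In this proof, $\gamma=1+1/(2b+1)$, $P=P_0R^{\gamma-1}$, $R(0)=1$, and $y>0$ denotes the radius.

{\em Step 1: Reduction to a dynamical system.} Let $q=-R'/R$, $G=-\Phi'=y^{-2}\int_0^yR(\eta)\eta^2d\eta$, and $U=by+V$. The first equation in \eqref{1.prof} reads $\diver(RU)=(b-1)R$. It gives $U=(b-1)G/R$ and $\diver V=Uq-(2b+1)$. A radial field satisfies $\diver\D(V)=\na\diver V$, so the second equation becomes $(Uq)'-V'q-G+Pq=0$. Therefore, \eqref{1.prof} reduces to
\begin{align}\label{2.ode}
  R'=-qR,\quad G'=R-\frac{2G}{y},\quad (b-1)q'=R-(b+P)\frac{qR}{G}.
\end{align}
For $(R,G/y,q/y)$ as functions of $y^2$, this is a Briot--Bouquet system with the exponents $0$, $-3/2$, and $-(4b-1+3P_0)/(2b-2)$. None of them is a positive integer. Hence, there is a unique local solution that is analytic in $y^2$, and it depends continuously on $(b,P_0)$. It satisfies $q=q_1y+O(y^3)$ with $q_1=1/(4b-1+3P_0)$. We have $q'>0$ where $q=0$, and $q'\le0$ where $q\ge G/(b+P)$. Thus $R$ decreases, $G\le y/3$, and
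\begin{align}\label{2.q}
  0<q\le\frac{y}{3(b+P)}.
\end{align}
In particular, the solution exists for all $y>0$.

We denote the derivative $y\,d/dy$ by a dot and introduce
\begin{align*}
  f=\frac{yR}{G},\quad a=yq,\quad z=yG,\quad f_*=1-\beta,\quad a_*=2+\beta,\\
  W=f+a-3,\quad g=P+\frac{b(f-f_*)}{f},\quad H=z-ga.
\end{align*}
Then $U=(b-1)y/f$ and
\begin{align}\label{2.sys}
  \dot f=-fW,\quad \dot a=\frac{fH}{b-1},\quad \dot z=(f-1)z,\quad \dot P=-(\gamma-1)aP.
\end{align}
Near $y=0$, we have $a\sim q_1y^2$, $3-f\sim\frac35q_1y^2$, $W\sim\frac25q_1y^2$, and $H>0$. Our choice of $\gamma$ gives the identity
\begin{align}\label{2.id}
  f-1+(\gamma-1)a=(2-\gamma)(f-f_*)+(\gamma-1)W.
\end{align}
Using it, we compute at every zero of $H$:
\begin{align}\label{2.H}
  \frac{\dot H}{a}=(f-f_*)B+\Big((\gamma-1)P+\frac{b-1}{f}\Big)W,
  \quad B:=(2-\gamma)P+\frac{b(f-1)}{f}.
\end{align}

{\em Step 2: Classification of the orbits.} Let $(0,y_1)$ be the maximal interval on which $W>0$ and $f>f_*$. The functions $f$ and $B$ decrease on this interval. We claim that
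\begin{align}\label{2.claim}
  B(y)\ge0\mbox{ for some finite }y\le y_1\quad\Longrightarrow\quad
  H>0\mbox{ on }(0,y)\mbox{ and }W(y)>0.
\end{align}
Indeed, \eqref{2.H} gives $\dot H>0$ at a first zero of $H$ in $(0,y)$, which is impossible. Then $\dot W=-fW+fH/(b-1)\ge-fW$ shows that $W(y)>0$.

Next, we show that $y_1<\infty$ implies one of the following:
\begin{itemize}
\item[(O)] $f(y_1)=f_*$ and $W(y_1)>0$ (overshoot);
\item[(U)] $f(y_1)>f_*$, $W(y_1)=0$, and $\dot W(y_1)<0$ (undershoot).
\end{itemize}
Assume that $W(y_1)=0$. Then $\dot W(y_1)\le0$, so $H(y_1)\le0$, and $B(y_1)<0$ by \eqref{2.claim}. If $f(y_1)>f_*$ and $H(y_1)=0$, then $\dot W=0$ and, by \eqref{2.H}, $\ddot W<0$ at $y_1$. This contradicts $W>0$ on $(0,y_1)$.

It remains to exclude $f(y_1)=f_*$. In this case, $a(y_1)=a_*$ and $H(y_1)=z-a_*P\le0$, so $P_0>0$. If $H(y_1)=0$, uniqueness for \eqref{2.sys} shows that the orbit is the solution $f\equiv f_*$, $a\equiv a_*$, $z=a_*P$, which is absurd. If $H(y_1)<0$, let $y_0<y_1$ be the last zero of $H$. Since $a$ decreases on $(y_0,y_1)$ and $g\ge P$, we have $z/P\ge a>a_*$ at $y_0$. The logarithmic derivative of $z/P$ equals \eqref{2.id}, so $z/P$ increases on $(0,y_1)$. This yields $H(y_1)>0$, again a contradiction.

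The exits in (O) and (U) are transversal, and the expansion at $y=0$ is locally uniform in the parameters. Hence, (O) and (U) hold on disjoint, relatively open sets of parameters.

{\em Step 3: Orbits with $y_1=\infty$.} We claim that they converge to $(f,a,z,P)=(f_*,a_*,0,0)$. The function $f$ decreases to some $f_\infty\ge f_*>0$, so $\int_1^\infty Wdy/y<\infty$. Since $a>3-f$, we have $P\to0$.

Suppose that $f_\infty\ge1$. By \eqref{2.claim}, $H>0$, so $a$ increases, and $z$ increases too. The integrability of $W$ gives $a\to3-f_\infty$. Then $H$ is integrable and has a limit, so $H\to0$ and $z$ is bounded. This forces $f_\infty=1$ and $z\to2$. Since $g\ge1$, we have $a<z<2$. The quotient $Q=(f-1)/(2-z)>0$ satisfies, for large $y$,
\begin{align*}
  \dot Q\ge f(1-Q)+zQ^2\ge1-Q+Q^2\ge\tfrac12(1+Q^2).
\end{align*}
It blows up at a finite radius, which is impossible.

Thus $f_\infty<1$ and $z\to0$. It follows that $\dot a/a\to-b(f_\infty-f_*)/(b-1)$. As $a$ is bounded away from zero at infinity, we infer that $f_\infty=f_*$ and $\dot a/a\to0$. Together with the integrability of $W$, this gives $a\to a_*$.

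{\em Step 4: Three limiting regimes.} First, \emph{$(b,0)$ is of type} (U) \emph{if $b$ is close to $1$.} By \eqref{2.q}, the functions $\log R$ are locally uniformly Lipschitz continuous as $b\to1$. Along a subsequence, $R$ converges locally uniformly and $q$ converges weakly* on bounded intervals. The limit in \eqref{2.ode}, taken in the sense of distributions, gives $q=G$. This is Emden's isothermal sphere, whose orbit $(f,z)$ spirals into the point $(1,2)$ \cite[Chap.~IV]{Cha39}. So there are $y'<y''$ such that $f(y')<f(y'')$ for all $b$ close to $1$. Moreover, $f\ge3R\ge3e^{-y^2/6}>f_*$ on $(0,y'']$ for such $b$. Hence $y_1<y''$ and $f(y_1)>f_*$.

Second, \emph{$(2,0)$ is of type} (O). Here $e:=\dot a/a=fz/a-2f+1$ satisfies
\begin{align*}
  \dot e=(e+2f-1)(f-1-e)+(1-e)W.
\end{align*}
The inequalities $W>(3-f)/2$ and $e>f/2$ hold for small $y$, and we show that they persist. If $e=f/2$ and $W\ge(3-f)/2$, then
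\begin{align*}
  \Big(e-\frac f2\Big)^{\textstyle\cdot}=\Big(\frac{5f}{2}-1\Big)\Big(\frac f2-1\Big)+W
  \ge\frac14(5f^2-14f+10)>0.
\end{align*}
If $W=(3-f)/2>0$ and $e>f/2$, then $a=3W$, and the derivative of $W-(3-f)/2$ equals $3W(e-f/2)>0$. Thus $W>(3-f)/2$ for all $y$, and $f\to0$.

Third, \emph{if $1<b<2$, then $(b,P_0)$ is of type} (O) \emph{for large $P_0$.} Rescale $y=P_0^{1/2}\widetilde y$, $G=P_0^{1/2}\widetilde G$, $q=P_0^{-1/2}\widetilde q$. This leaves $f$ unchanged, and
\begin{align*}
  \frac{b-1}{P_0}\widetilde q\,'=R-\Big(\frac{b}{P_0}+R^{\gamma-1}\Big)\frac{\widetilde qR}{\widetilde G},
  \qquad 0<R^{\gamma-1}\widetilde q\le\frac{\widetilde y}{3}.
\end{align*}
As before, $R^{\gamma-1}$ converges locally uniformly along a subsequence $P_0\to\infty$. As long as the limit $\Theta$ is positive, it solves the Lane--Emden equation $-\Delta\Theta=(\gamma-1)\Theta^{2b+1}$. Since $2b+1<5$, the function $\Theta$ vanishes at a finite radius \cite[Chap.~IV]{Cha39}. Slightly before that radius, $\Theta>0$ and $f<f_*$. Hence, for large $P_0$, $y_1$ is finite and $R(y_1)$ is bounded from below uniformly in $P_0$. Then $B(y_1)>0$, and \eqref{2.claim} gives (O).

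{\em Step 5: End of the proof.} Let $b_*$ be the infimum of all $b\in(1,2]$ for which $(b,0)$ is not of type (U). By Steps 2 and 4, $1<b_*<2$, and $(b_*,0)$ is of neither type. If $1<b<b_*$, then $(b,0)$ is of type (U), and by connectedness, $(b,P_0)$ is of neither type for some $P_0>0$. In both cases $y_1=\infty$, so $\mu=(b-1)/f$ increases from $\mu_0$ to $b$.

Let $\mathbf{x}=(f-f_*,a-a_*,z,P)$. The linearization of \eqref{2.sys} at $\mathbf{x}=0$ has the semisimple eigenvalue $-\beta$, and its other eigenvalues are the roots of $\lambda^2+f_*\lambda-a_*$. One root is positive and the other is less than $-3/2$. Since $\min\{2\beta,3/2\}>\beta+1/2$, the variation-of-constants formula gives $\mathbf{x}=\mathbf{x}_1y^{-\beta}+O(y^{-\beta-1/2})$, where $\mathbf{x}_1$ lies in the eigenspace of $-\beta$. Differentiating \eqref{2.sys}, we obtain
\begin{align*}
  \mathbf{x}=O(y^{-\beta}),\quad \dot{\mathbf{x}}+\beta\mathbf{x}=O(y^{-\beta-1/2}),
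\end{align*}
and the same bounds for all derivatives with respect to $\log y$. Now \eqref{2.S1}, \eqref{2.S2}, and the limit of $y^{2+\beta}R$ follow from $\dot R=-aR$, $\mu=(b-1)/f$, and $\Phi=\int_y^\infty z(\eta)d\eta/\eta$. Finally, \eqref{1.prof} is invariant under
\begin{align*}
  (R,V,\Phi,P)(y)\mapsto(\lambda^2R,\lambda^{-1}V,\Phi,P)(\lambda y).
\end{align*}
In case (B), we choose $\lambda>0$ such that $P=\pi(R)$.
\end{proof}

\section{Proof of Theorem \ref{thm.col}}\label{sec.col}

We set $\gamma_*=1+1/(2b_*+1)$ and take the profile of case (A) if $\gamma<\gamma_*$ and of case (B) if $\gamma>\gamma_*$. We cut off the profile, estimate the perturbation in weighted spaces, compare it with the linearized Stokes--Poisson flow, and select the initial data.

We divide $\rho$, $c$, $\rho^\flat$, $c^\flat$ by $\nu$ and keep the notation. The equations become
\begin{equation}\label{3.eq}
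\begin{aligned}
  &\pa_t\log\rho+v\cdot\na\log\rho+\diver v=0,\\
  &\frac1\nu\Big(\pa_tv+v\cdot\na v+\frac v\zeta\Big)
  =\diver\D(v)+\D(v)\na\log\rho+\na c-\frac{\na\pi(\rho)}{\gamma-1},\\
  &\pa_tc=\Delta c-c+\rho.
\end{aligned}
\end{equation}
This is a quasilinear hyperbolic--parabolic system for $(\log\rho,v,c)$, and we use its classical local theory \cite{Kaw83,VoHu72}. Smooth data give a unique smooth local solution, which depends continuously on the data and can be continued as long as its $H^k(\Omega)$ norm stays bounded for some $k\ge3$. By uniqueness, symmetric data give symmetric solutions.

\subsection{An approximate solution}

We use the notation
\begin{align*}
  \tau=T-t,\quad s=-\log\tau,\quad L=\tau^b,\quad y=\frac xL,\quad
  m=\frac{\beta-1}{2},\quad\theta=m+\beta.
\end{align*}
Note that $\tau=L^\beta$, $m<0$, $\beta/2<\theta<\beta$, and $L^{2\theta}=\tau^{3-b}$. Let
\begin{align*}
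  \rho_*=L^{-2-\beta}R(y),\quad v_*=L^{1-\beta}V(y),\quad c_*=L^{-\beta}\Phi(y).
\end{align*}
For $0<\ell<1/8$, choose an even function $\chi\in C_0^\infty(B_{2\ell})$ with $0\le\chi\le1$ and $\chi=1$ on $B_\ell$, and define
\begin{align*}
  (\bar\rho,\bar v,\bar c)=\chi(\rho_*,v_*,c_*)+(1-\chi)(A_\ell\rho^\flat,v^\flat,c^\flat),
  \qquad\bar\pi=\pi(\bar\rho).
\end{align*}
The constant $A_\ell=1+O(\ell^{1-\beta})$ is chosen such that $\int_\Omega\bar\rho dx\to\int_\Omega\rho^\flat dx$ as $\tau\to0$. By \eqref{2.S1} and $v^\flat(0)=0$, the distance between $(\bar\rho,\bar v,\bar c)$ and $(\rho^\flat,v^\flat,c^\flat)$ in $L^1\times L^\infty\times L^2$ is $O(\ell^{1-\beta})$ when $L\le\ell$. We fix $\ell$ so small that this distance, in the original variables, is at most $\eps/2$. From now on, constants may depend on $\ell$ and on $(\rho^\flat,v^\flat,c^\flat)$, but never on $\tau$ or $T$.

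Let $d$ be a smooth even function on $\Omega$ that equals $|x|^2$ on $B_{2\ell}$ and is positive elsewhere, and set
\begin{align*}
  r=(L^2+d)^{1/2},\quad\lambda=L/r\in(0,1].
\end{align*}
We write $F=\cO(r^\alpha)$ if $|\na^jF|\le C_jr^{\alpha-j}$ for all $j$. Since $(2+\beta)(\gamma-1)\le\beta$, Proposition \ref{prop.prof} gives
\begin{equation}\label{3.bar}
\begin{aligned}
  &\bar\rho=\cO(r^{-2-\beta}),\quad 1/\bar\rho=\cO(r^{2+\beta}),\quad
  \bar v=\cO(r^{1-\beta}),\quad\bar\pi=\cO(r^{-\beta}),\\
  &|\pa_t\log r|+|\pa_t\log\bar\rho|\le Cr^{-\beta}.
\end{aligned}
\end{equation}
We work with the weighted norms
\begin{align*}
  [F]_{j,\alpha}=\|r^{j-\alpha-3/2}\na^jF\|_{L^2(\Omega)},\qquad
  \|F\|_{j,\alpha}^2=\sum_{i=0}^j[F]_{i,\alpha}^2.
\end{align*}
Cover $\Omega$ with bounded overlap by balls whose radius is a small multiple of $r$, and rescale each of them to unit size. The usual Sobolev inequalities then give, for $j\ge2$ and $\eta>0$,
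\begin{equation}\label{3.sob}
\begin{aligned}
  &|F|\le Cr^\alpha\|F\|_{2,\alpha},\qquad
  \|F_1F_2\|_{j,\alpha+\alpha'}\le C\|F_1\|_{j,\alpha}\|F_2\|_{j,\alpha'},\\
  &\|F\|_{j-1,\alpha}\le\eta[F]_{j,\alpha}+C_\eta[F]_{0,\alpha}.
\end{aligned}
\end{equation}
Since $L\le r\le C$, we also have for $\alpha\le\alpha'$:
\begin{align}\label{3.shift}
  C^{-1}\|F\|_{j,\alpha}\le\|F\|_{j,\alpha'}\le L^{\alpha-\alpha'}\|F\|_{j,\alpha}.
\end{align}

Let $e_1,e_2,e_3$ be the right-hand side minus the left-hand side of the three equations \eqref{3.eq}, evaluated at $(\bar\rho,\bar v,\bar c)$.

\begin{lemma}[Residuals]\label{lem.res}
There exists $\kappa_0\in(0,1/2]$ such that, for every $k\ge1$,
\begin{align*}
  \|e_1\|_{k,\theta}\le C,\qquad
  \|e_2\|_{k-1,m-1}+\|e_3\|_{k-1,m-2}\le C\tau^{\kappa_0}L^{-\theta}.
\end{align*}
\end{lemma}

\begin{proof}
The function $e_1$ vanishes on $B_\ell$. It is bounded with all its derivatives elsewhere, since $\pa_t\rho_*=-\diver(\rho_*v_*)$. On $B_\ell$, we deduce from \eqref{1.prof} that
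\begin{align*}
  e_2=-\frac1\nu\Big(\pa_tv_*+v_*\cdot\na v_*+\frac{v_*}{\zeta}\Big)-\frac{\na\pi(\rho_*)}{\gamma-1},
  \qquad e_3=-\pa_tc_*-c_*,
\end{align*}
where the pressure term is present only in case (A). By \eqref{2.S2},
\begin{align*}
  \pa_tv_*=L^{1/2-\beta}\cO(r^{1/2-\beta}),\qquad\pa_tc_*=L^{1/2-\beta}\cO(r^{-1/2-\beta}).
\end{align*}
As $\beta>1/2$, the terms $v_*\cdot\na v_*$ and $v_*$ obey the first bound and $c_*$ obeys the second one. Outside $B_\ell$, all derivatives of $e_2$ and $e_3$ are $O(L^{1/2-\beta})$. These terms contribute at most
\begin{align*}
  CL^{1/2-\beta}\|r^{-\theta}\|_{L^2}\le C\tau^{1/2}L^{-\theta}.
\end{align*}
In case (A), we have $\varpi:=\beta-(2+\beta)(\gamma-1)>0$ and $\na\pi(\rho_*)=\cO(r^{\varpi-\beta-1})$. This term contributes at most $C\|r^{\varpi-\theta-3/2}\|_{L^2}\le CL^{\min\{\varpi,\beta/2\}-\theta}$, because $\beta/2<\theta$.
\end{proof}

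\begin{lemma}[Weighted Korn inequality]\label{lem.korn}
Every smooth odd vector field $u$ on $\Omega$ satisfies
\begin{align*}
  \|u\|_{1,m+1}^2\le C\int_\Omega\bar\rho|\D(u)|^2dx.
\end{align*}
The same holds for odd $u\in C_0^\infty(\R^3)$, with $r=(L^2+|x|^2)^{1/2}$ and $\rho_*$ in place of $\bar\rho$.
\end{lemma}

\begin{proof}
We have $\|u\|_{1,m+1}^2=\int(r^{-4-\beta}|u|^2+r^{-2-\beta}|\na u|^2)dx$. Consider first $\R^3$. An odd field has mean zero on each sphere centered at the origin. By the Poincar\'e inequality on spheres, the first term is bounded by the second one. The identity $\Delta u=2\diver\D(u)-\na\operatorname{tr}\D(u)$ expresses $\na u$ through second-order Riesz transforms of $\D(u)$. Since $2+\beta<3$, the weight $r^{-2-\beta}$ belongs to the Muckenhoupt class $A_2$, with a constant independent of $L$ by scaling. The Riesz transforms are bounded on $L^2$ with such a weight \cite{CoFe74}, which proves the claim on $\R^3$. On the torus, we apply this result to $\chi u$. The remaining terms are bounded by $C\|u\|_{H^1}^2\le C\|\D(u)\|_{L^2}^2$, since $u$ has mean zero.
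\end{proof}

\subsection{Weighted energy inequality}

Let $(\rho,v,c)$ be a smooth symmetric solution to \eqref{3.eq} and write
\begin{align*}
  \rho=\bar\rho e^\sigma,\quad v=\bar v+u,\quad c=\bar c+\psi.
\end{align*}
Then
\begin{align}
  \pa_t\sigma+\bar v\cdot\na\sigma+\diver u+u\cdot\na\log\bar\rho&=-u\cdot\na\sigma+e_1,\label{3.s}\\
  \frac1\nu\pa_tu-\frac1{\bar\rho}\diver(\bar\rho\D(u))
  &=\D(\bar v)\na\sigma-\na(\bar\pi\sigma)+\na\psi-\frac1\nu u\cdot\na u+F_2,\label{3.u}\\
  \pa_t\psi-\Delta\psi&=\bar\rho\sigma+F_3,\label{3.p}
\end{align}
where
\begin{align*}
  F_2&=\D(u)\na\sigma-\na\Big(\bar\pi\Big(\frac{e^{(\gamma-1)\sigma}-1}{\gamma-1}-\sigma\Big)\Big)
  -\frac1\nu\Big(\bar v\cdot\na u+u\cdot\na\bar v+\frac u\zeta\Big)+e_2,\\
  F_3&=\bar\rho(e^\sigma-1-\sigma)-\psi+e_3.
\end{align*}
For an integer $k\ge3$, to be chosen below, we introduce the energy and the dissipation
\begin{align*}
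  \cE=\|\sigma\|_{k,\theta}^2+\frac1\tau\big(\|u\|_{k,m}^2+\|\psi\|_{k,m-1}^2\big),\qquad
  \cD=\|u\|_{k+1,m+1}^2+\|\psi\|_{k+1,m}^2.
\end{align*}
We set $\widetilde\sigma(s,y)=(\chi\sigma)(t,Ly)$, extended by zero to $\R^3$, and $\omega=(2-b)/4>0$.

\begin{lemma}[Energy inequality]\label{lem.en}
For every sufficiently large $k$, there exist $\delta,K,C>0$ and a functional $N$ with $C^{-1}N^2\le L^{2\theta}\cE\le CN^2$ such that, whenever $\tau$, $\|\sigma\|_{k,0}$, and $L^\theta\cE^{1/2}$ are at most $\delta$,
\begin{align}
  \frac{dN^2}{ds}+2\omega N^2+\frac1CL^{2\theta}\cD
  &\le C\|\widetilde\sigma\|_{L^2(B_K)}^2+Ce^{-2\kappa_0s},\label{3.en}\\
  \frac{d}{ds}\|\sigma\|_{k,0}&\le C\big(N+L^\theta\cD^{1/2}+e^{-s}\big).\label{3.en0}
\end{align}
\end{lemma}

\begin{proof}
Constants denoted by $C_0\ge1$ are independent of $k$. Other constants may depend on $k$, but not on $\delta$ until the last step.

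{\em Step 1: Remainder terms.} We denote by $\cR$ any quantity bounded by
\begin{align*}
  C\delta^{1/2}(\cE+\cD)+C\delta^{-1/2}\tau^{2\kappa_0}L^{-2\theta}.
\end{align*}
By \eqref{3.bar}--\eqref{3.shift}, the terms in $F_2$ and $F_3$ that are at least quadratic in the perturbation are bounded, in the norms $\|\cdot\|_{k-1,m-1}$ and $\|\cdot\|_{k-1,m-2}$ respectively, by $C\|\sigma\|_{k,0}(\|u\|_{k,m+1}+\|\sigma\|_{k,\theta})$. The linear terms are bounded by $C(\|u\|_{k,m}+\|\psi\|_{k,m-1})\le C(\tau\cE)^{1/2}$. Together with Lemma \ref{lem.res}, this gives
\begin{align*}
  \big(\tau\|e_1\|_{k,\theta}+\|F_2\|_{k-1,m-1}+\|F_3\|_{k-1,m-2}\big)(\cE+\cD)^{1/2}\le\cR.
\end{align*}
Next, \eqref{3.shift} yields
\begin{align}\label{3.lip}
  \tau\|u\|_{k+1,1}\le L^\theta\cD^{1/2}.
\end{align}
In the estimates for $u$, the term $u\cdot\na u$ therefore contributes at most
\begin{align*}
  C\|u\cdot\na u\|_{k,m}\|u\|_{k,m}\le C\|u\|_{k+1,1}\|u\|_{k,m}^2\le CL^\theta\cD^{1/2}\cE\le\cR.
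\end{align*}
For $u\cdot\na\sigma$, we integrate by parts in the term with the highest derivative of $\sigma$ and apply \eqref{3.sob} to the commutator. This gives, for $j\le k$ and $\alpha\in\{0,\theta\}$,
\begin{align}\label{3.tr}
  \bigg|\int_\Omega r^{2j-2\alpha-3}\na^j\sigma\cdot\na^j(u\cdot\na\sigma)dx\bigg|
  \le C\|u\|_{k+1,1}\|\sigma\|_{k,\alpha}^2.
\end{align}
For $\alpha=\theta$, the right-hand side multiplied by $\tau$ is of type $\cR$. Finally, in the estimates for $u$ and $\psi$, the time derivatives of the weights contribute at most $C(\tau\cE\cD)^{1/2}\le\cR$, because $r^{-\beta}\le Cr^{-1}$.

{\em Step 2: Highest derivatives of $u$ and $\psi$.} Let
\begin{align*}
  \cD_k=[u]_{k+1,m+1}^2+[\psi]_{k+1,m}^2,\qquad
  \cL=\|\sigma\|_{k-1,\theta}^2+\|u\|_{k,m+1}^2+\|\psi\|_{k,m}^2.
\end{align*}
The viscous term in \eqref{3.u} equals $\frac12(\Delta u+\na\diver u)+\D(u)\na\log\bar\rho$. We apply $\na^k$ to \eqref{3.u} and \eqref{3.p}, multiply by $r^{2k-2-\beta}\na^ku$ and $r^{2k-\beta}\na^k\psi$, respectively, and integrate. In the source terms other than $u\cdot\na u$, we move one derivative to the multiplier. Every term in which a derivative falls on a weight contains a factor bounded by $C\cL^{1/2}$. Moreover,
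\begin{align*}
  [\D(\bar v)\na\sigma-\na(\bar\pi\sigma)+\na\psi]_{k-1,m-1}\le C_0[\sigma]_{k,\theta}+C\cL^{1/2},
  \qquad[\bar\rho\sigma]_{k-1,m-2}\le C\cL^{1/2},
\end{align*}
where $C_0$ only depends on $\sup r^\beta(|\na\bar v|+\bar\pi)$. By Young's inequality,
\begin{align}\label{3.top1}
  \frac{d}{dt}\Big(\frac1\nu[u]_{k,m}^2+[\psi]_{k,m-1}^2\Big)+\frac12\cD_k
  \le C_0[\sigma]_{k,\theta}^2+C\cL+\cR.
\end{align}
We set $\eta=1/(4C_0)$ with the constant $C_0$ from \eqref{3.top1}.

{\em Step 3: Highest derivatives of $\sigma$.} We apply $\na^k$ to \eqref{3.s} and multiply by $2\tau\phi\na^k\sigma$, where $\phi=r^{2k-2\theta-3}$. The transport term, the time derivative of $\phi$, and the $k$ commutator terms containing exactly one derivative of $\bar v$ contribute at most $\int_\Omega J\phi|\na^k\sigma|^2dx$, where
\begin{align*}
  J=\tau\big((2k-2\theta-3)(\pa_t+\bar v\cdot\na)\log r+\diver\bar v-2k\lambda_{\min}(\D(\bar v))\big)
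\end{align*}
and $\lambda_{\min}$ is the smallest eigenvalue. On $B_\ell$, we have $\tau\bar v=(\mu-b)x$. Since $\mu$ increases with the radius,
\begin{align*}
  \tau\lambda_{\min}(\D(\bar v))\ge\mu-b,\qquad
  \tau(\pa_t+\bar v\cdot\na)\log r=\mu-b-\mu\lambda^2.
\end{align*}
The terms $2k(\mu-b)$ cancel, and $|\mu-b|+|\diver V|\le C_0\lambda^\beta$ by \eqref{2.S1}. Outside $B_\ell$, both $|J|$ and $k\lambda^2$ are $O(\tau)$. Hence, on all of $\Omega$,
\begin{align*}
  J\le C_0\lambda^\beta-2k\mu_0\lambda^2+C\tau.
\end{align*}
Since $\tau r^{-\beta}=\lambda^\beta$, the term $\diver u$ contributes at most $C_0\|\lambda^\beta\phi^{1/2}\na^k\sigma\|_{L^2}\cD_k^{1/2}$. The other linear terms are bounded by $C[\sigma]_{k,\theta}\cL^{1/2}$. We arrive at
\begin{align}\label{3.top2}
  \tau\frac{d}{dt}[\sigma]_{k,\theta}^2
  \le\int_\Omega\Big(\frac{C_0}{\eta}\lambda^\beta-2k\mu_0\lambda^2+\frac18\Big)\phi|\na^k\sigma|^2dx
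  +\frac\eta4\cD_k+C\cL+\cR.
\end{align}
We now take $k$ so large that $C_0\lambda^\beta/\eta-2k\mu_0\lambda^2\le1/8$ for all $\lambda\in(0,1]$, and define
\begin{align*}
  \cF_k=[\sigma]_{k,\theta}^2+\frac\eta\tau\Big(\frac1\nu[u]_{k,m}^2+[\psi]_{k,m-1}^2\Big).
\end{align*}
Add \eqref{3.top1}, multiplied by $\eta$, to \eqref{3.top2}. Using $\tau\frac{d}{dt}(F/\tau)=\frac{dF}{dt}+F/\tau$ and estimating $\cL$ by the interpolation inequality in \eqref{3.sob}, we obtain
\begin{align}\label{3.top}
  \tau\frac{d\cF_k}{dt}+\frac\eta8\cD_k\le\cF_k
  +C\big([\sigma]_{0,\theta}^2+\|u\|_{1,m+1}^2+\|\psi\|_{1,m}^2\big)+\cR.
\end{align}

{\em Step 4: Lowest-order estimates.} We multiply \eqref{3.u} by $\bar\rho u$, integrate by parts in the terms containing $\na\sigma$, and apply Lemma \ref{lem.korn}:
\begin{align}\label{3.low1}
  \frac{d}{dt}\int_\Omega\bar\rho|u|^2dx+\frac1C\|u\|_{1,m+1}^2
  \le C\big([\sigma]_{0,\theta}^2+\|\psi\|_{1,m}^2\big)+\cR.
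\end{align}
Next, we multiply \eqref{3.p} by $r^{-\beta}\psi$. On $B_{2\ell}$, it holds that
\begin{align}\label{3.super}
  -\Delta r^{-\beta}\ge\beta(1-\beta)r^{-2-\beta},
\end{align}
and the complement of $B_{2\ell}$ causes an error of at most $C\|\psi\|_{L^2}^2\le C\tau\cE$. Therefore,
\begin{align}\label{3.low2}
  \frac{d}{dt}\int_\Omega r^{-\beta}\psi^2dx+\frac1C\|\psi\|_{1,m}^2\le C[\sigma]_{0,\theta}^2+\cR.
\end{align}
Finally, we multiply \eqref{3.s} by $2\tau r^{-2\theta-3}\sigma$. For any $\eta'>0$, this gives
\begin{align*}
  \tau\frac{d}{dt}[\sigma]_{0,\theta}^2\le\eta'\|u\|_{1,m+1}^2
  +C_{\eta'}\int_\Omega\lambda^\beta r^{-2\theta-3}\sigma^2dx+\cR.
\end{align*}
Choose $K$ such that $C_{\eta'}\lambda^\beta\le1/2$ for $|x|\ge KL$. If $\delta$ is so small that $KL\le\ell$, then
\begin{align}\label{3.low3}
  \tau\frac{d}{dt}[\sigma]_{0,\theta}^2\le\frac12[\sigma]_{0,\theta}^2+\eta'\|u\|_{1,m+1}^2
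  +C_{\eta'}L^{-2\theta}\|\widetilde\sigma\|_{L^2(B_K)}^2+\cR.
\end{align}

{\em Step 5: End of the proof.} The functional
\begin{align*}
  \cF=\cF_k+\frac{A_1}{\tau}\int_\Omega\bar\rho|u|^2dx
  +\frac{A_2}{\tau}\int_\Omega r^{-\beta}\psi^2dx+A_3[\sigma]_{0,\theta}^2
\end{align*}
is equivalent to $\cE$. We choose $A_1$, $A_2$, $A_3$ large, in this order, and $\eta'=1/A_3$. Then \eqref{3.top}, \eqref{3.low1}, \eqref{3.low2}, and \eqref{3.low3} add up to
\begin{align*}
  \frac{d\cF}{ds}+\frac1C\cD\le\cF+CL^{-2\theta}\|\widetilde\sigma\|_{L^2(B_K)}^2+\cR.
\end{align*}
Let $N^2=L^{2\theta}\cF=e^{-(3-b)s}\cF$. The damping rate for $N^2$ is $(3-b)-1=4\omega$. For small $\delta$, half of the damping and of the dissipation absorbs the first part of $\cR$, and \eqref{3.en} follows.

To prove \eqref{3.en0}, we perform the energy estimate for \eqref{3.s} in the norm $\|\cdot\|_{k,0}$. By \eqref{3.bar} and \eqref{3.tr},
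\begin{align*}
  \frac{d}{dt}\|\sigma\|_{k,0}^2\le C\|\sigma\|_{k,0}
  \big(\|\sigma\|_{k,\beta}+\|u\|_{k+1,1}+\|e_1\|_{k,0}\big).
\end{align*}
It remains to use $\tau\|\sigma\|_{k,\beta}\le L^\theta\|\sigma\|_{k,\theta}\le CN$, \eqref{3.lip}, and Lemma \ref{lem.res}.
\end{proof}

\subsection{The linearized flow}

Let $H^j_\alpha$ be the space of functions on $\R^3$ with finite norm $\|\cdot\|_{j,\alpha}$, where $r$ is replaced by $\langle y\rangle$. The space $C_0^\infty(\R^3)$ is dense in it. Let $\cX$ be the subspace of even functions in $H^k_\theta$. A change of variables shows that $\|\widetilde\sigma\|_\cX\le CN$. With $U=by+V$, the linearized Stokes--Poisson system reads
\begin{equation}\label{3.lin}
\begin{aligned}
  &\pa_s\sigma+U\cdot\na\sigma+\diver u+u\cdot\na\log R=0,\\
  &-\frac1R\diver(R\D(u))=\D(V)\na\sigma-\na(P\sigma)+\na\psi,\qquad-\Delta\psi=R\sigma.
\end{aligned}
\end{equation}

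\begin{lemma}[Spectral decomposition]\label{lem.lin}
Let $k$ be sufficiently large. System \eqref{3.lin}, with $\psi\in H^1_m$ and odd $u\in H^1_{m+1}$, defines a strongly continuous group $\cT(s)$ on $\cX$. There exist a projection $\Pi$ onto a finite-dimensional subspace $\cX_u$, commuting with $\cT(s)$, and numbers $0<\kappa_2<\kappa<\kappa_1<\min\{\omega,\kappa_0\}$ such that, for $s\ge0$,
\begin{align}\label{3.dich}
  \|\cT(s)(1-\Pi)\|\le Ce^{-\kappa_1s},\qquad
  \|\cT(s)\xi\|_\cX\ge C^{-1}e^{-\kappa_2s}\|\xi\|_\cX\quad\mbox{for }\xi\in\cX_u.
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma\in H^j_\theta$ be even and $j\ge1$. By \eqref{3.super}, the form $\int\na\psi\cdot\na(\langle y\rangle^{-\beta}\varphi)dy$ is coercive on $H^1_m$. By Lemma \ref{lem.korn}, the form $\int R\D(u):\D(\varphi)dy$ is coercive on the odd fields in $H^1_{m+1}$. The Lax--Milgram lemma gives unique solutions $\psi$ and $u$ in these spaces. Interior elliptic estimates on balls of radius $\langle y\rangle/2$ yield
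\begin{align*}
  \|\psi\|_{H^{j+1}_m}+\|u\|_{H^{j+1}_{m+1}}\le C\|\sigma\|_{H^j_\theta}.
\end{align*}
Since $m<\theta$, the operator $\sigma\mapsto\diver u+u\cdot\na\log R$ is bounded on $H^j_\theta$. As $U\in S^1$, the transport along $U$ is a strongly continuous group on $H^j_\theta$, and its bounded perturbation $\cT(s)$ is one too. By Duhamel's formula along the characteristics, distributional solutions to \eqref{3.lin} that are bounded in $\cX$ are determined by their initial value.

In the variables $(t,x)$, system \eqref{3.lin} is system \eqref{3.s}--\eqref{3.p} on $\R^3$ with the coefficients $(\rho_*,v_*,P/\tau)$ in place of $(\bar\rho,\bar v,\bar\pi)$, and with $\pa_tu$, $\pa_t\psi$, $e_1$, $F_2$, $F_3$, and the quadratic terms removed. Hence, Steps 2--5 of the previous proof apply with $\cR=0$ and without the parts of $\cF$ that contain $u$ and $\psi$. (The bound $r\le C$ was needed there only for $\cR$. The computation is justified for data in $H^{k+1}_\theta$, and its integrated form extends to $\cX$ by density.) For the equivalent Hilbert norm $\|\sigma\|_*^2=[\sigma]_{k,\theta}^2+A_3[\sigma]_{0,\theta}^2$, we obtain
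\begin{align*}
  \|\cT(1)\sigma\|_*^2\le e^{-4\omega}\|\sigma\|_*^2+C\int_0^1\|\cT(s)\sigma\|_{L^2(B_K)}^2ds.
\end{align*}
The map $\sigma\mapsto\cT(\cdot)\sigma$ is bounded from $\cX$ to $H^1((0,1)\times B_K)$ and therefore compact into $L^2((0,1)\times B_K)$. Its norm is arbitrarily small on suitable closed subspaces of finite codimension. Thus, $\cT(1)$ is the sum of a finite-rank operator and an operator of norm at most $e^{-\omega}$. Its spectrum in $\{|z|>e^{-\omega}\}$ consists of isolated eigenvalues of finite multiplicity. We choose $\kappa\in(0,\min\{\omega,\kappa_0\})$ such that there is no eigenvalue of modulus $e^{-\kappa}$, and let $\Pi$ be the Riesz projection for $\{|z|>e^{-\kappa}\}$. It is real and commutes with $\cT(s)$, and \eqref{3.dich} follows from the spectral radius formula.
\end{proof}

We fix $k$ such that Lemmas \ref{lem.en} and \ref{lem.lin} hold and write $\xi(s)=\Pi\widetilde\sigma(s)$.

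\subsection{Limit of vanishing inertia}

The next lemma compares the nonlinear flow with $\cT$ on time intervals of fixed length in $s$.

\begin{lemma}[One step]\label{lem.step}
There exist $S\ge1$ and $\Lambda_0$ such that
\begin{align}\label{3.exp}
  \|\cT(S)\xi\|_\cX\ge3e^{-\kappa S}\|\xi\|_\cX\quad\mbox{for }\xi\in\cX_u,
\end{align}
and for each $\Lambda\ge\Lambda_0$, there are $s_*$ and $C_\Lambda$ with the following property. Suppose that a smooth symmetric solution satisfies, at some time $s_1\ge s_*$,
\begin{align}\label{3.hyp}
  N(s_1)\le\Lambda e^{-\kappa s_1},\quad\|\xi(s_1)\|_\cX\le e^{-\kappa s_1},\quad
  \|\sigma(s_1)\|_{k,0}\le\delta/2.
\end{align}
Then it exists up to $s_2=s_1+S$, and
\begin{align}
  &\sup_{[s_1,s_2]}N^2+\int_{s_1}^{s_2}L^{2\theta}\cD ds\le C_\Lambda e^{-2\kappa s_1},\qquad
  \sup_{[s_1,s_2]}\|\sigma\|_{k,0}\le\|\sigma(s_1)\|_{k,0}+C_\Lambda e^{-\kappa s_1},\label{3.rough}\\
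  &N(s_2)\le\Lambda e^{-\kappa s_2},\qquad
  \|\xi(s_2)-\cT(S)\xi(s_1)\|_\cX\le e^{-\kappa s_2}.\label{3.fine}
\end{align}
\end{lemma}

\begin{proof}
Let $S$ and $\Lambda$ be arbitrary for the moment. As long as the assumptions of Lemma \ref{lem.en} hold, Gronwall's inequality, $\|\widetilde\sigma\|_{L^2(B_K)}\le CN$, and \eqref{3.en0} give \eqref{3.rough}. For large $s_1$, these bounds strictly improve the assumptions. They also control the $H^k$ norm of the solution, which therefore exists up to $s_2$.

Consider now a sequence of solutions satisfying \eqref{3.hyp} with $s_1=s_1^n\to\infty$. For $0\le s\le S$ and $|y|<\ell/L$, define
\begin{align*}
  (\sigma_n,u_n,\psi_n)(s,y)=e^{\kappa s_1^n}\big(\sigma,L^{\beta-1}u,L^\beta\psi\big)(t,Ly),
\end{align*}
where $t$ and $L$ correspond to the time $s_1^n+s$. We extend $\sigma_n$ to $\R^3$ as $e^{\kappa s_1^n}\widetilde\sigma(s_1^n+s)$. By \eqref{3.rough}, $\sigma_n$ is bounded in $L^\infty(0,S;\cX)$, and $(u_n,\psi_n)$ is bounded in $L^2(0,S;H^{k+1}_{m+1}\times H^{k+1}_m)$, with norms taken over the expanding balls $\{|y|<\ell/L\}$. By \eqref{3.s}, $\pa_s\sigma_n$ is bounded in $L^2(0,S;L^2_{\rm loc})$. Hence, for a subsequence, $\sigma_n\to\sigma_\infty$ in $C([0,S];L^2_{\rm loc})$ and weakly in $\cX$ for each $s$. Moreover, $(u_n,\psi_n)$ converges weakly on bounded sets to a limit in $L^2(0,S;H^{k+1}_{m+1}\times H^{k+1}_m)$.

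We pass to the limit in the rescaled equations \eqref{3.s}--\eqref{3.p} in the sense of distributions:
\begin{itemize}
\item The time derivatives of $u$ and $\psi$, the convection terms in \eqref{3.u}, the friction, and the degradation carry a factor of at most $L^2/\tau=\tau^{2b-1}$, so they tend to zero.
\item The nonlinear terms are $O(e^{-\kappa s_1^n})$ in $L^1_{\rm loc}$.
\item The residuals are $O(e^{(\kappa-\kappa_0)s_1^n})$ in $L^2_{\rm loc}$ by Lemma \ref{lem.res}.
\item The coefficient $\tau\bar\pi$ equals $P$ in case (B) and tends to zero in case (A).
\end{itemize}
Thus, the limit solves \eqref{3.lin}, and $\sigma_\infty(s)=\cT(s)\sigma_\infty(0)$ by uniqueness. Since $\Pi$ has finite rank,
\begin{align}\label{3.lim1}
  e^{\kappa s_1^n}\|\xi(s_1^n+S)-\cT(S)\xi(s_1^n)\|_\cX\to0.
\end{align}
Furthermore, $\|\sigma_\infty(0)\|_\cX\le C\Lambda$ and $\|\Pi\sigma_\infty(0)\|_\cX\le1$. By \eqref{3.dich}, $\|\sigma_\infty(s)\|_\cX\le C\Lambda e^{-\kappa_1s}+C_S$ on $[0,S]$. We integrate \eqref{3.en} and use the strong convergence in $L^2(B_K)$ and $\kappa_1<\omega$:
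\begin{align}\label{3.lim2}
  \limsup_{n\to\infty}e^{2\kappa s_1^n}N(s_1^n+S)^2
  &\le\Lambda^2e^{-2\omega S}+C\int_0^Se^{-2\omega(S-s)}\|\sigma_\infty(s)\|_\cX^2ds\\
  &\le C_1\Lambda^2e^{-2\kappa_1S}+C_S'.\nonumber
\end{align}
Here $C_1$ is independent of $S$ and $\Lambda$, and $C_S'$ is independent of $\Lambda$. We choose $S$ such that \eqref{3.exp} holds and $C_1e^{-2\kappa_1S}\le\frac14e^{-2\kappa S}$, and then $\Lambda_0$ such that $C_S'\le\frac14\Lambda_0^2e^{-2\kappa S}$. If \eqref{3.fine} failed for some $\Lambda\ge\Lambda_0$ and arbitrarily large $s_1$, we would obtain a contradiction to \eqref{3.lim1} or \eqref{3.lim2}.
\end{proof}

\subsection{Selection of the initial data}

Let $s_n=-\log T+nS$ and $d_n=e^{-\kappa s_n}$ for $n\ge0$. Since the even test functions are dense in $\cX$, there is a linear map $I$ from $\cX_u$ to the even functions in $C_0^\infty(\R^3)$ such that $\Pi I\xi=\xi$. Fix a smooth even function $\chi_1\ge0$, $\chi_1\not\equiv0$, on $\Omega$ that vanishes on $B_{2\ell}$. For $\xi_0\in\cX_u$ with $\|\xi_0\|_\cX\le d_0$, we take the initial data
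\begin{align*}
  \sigma(0,x)=(I\xi_0)(x/T^b)+\alpha\chi_1(x),\qquad u(0)=0,\quad\psi(0)=0.
\end{align*}
The number $\alpha=\alpha(\xi_0)$ is determined by $\int_\Omega\rho^0dx=\int_\Omega\rho^\flat dx$. By our choice of $A_\ell$, it exists for small $T$, is continuous in $\xi_0$, and tends to zero as $T\to0$, uniformly in $\xi_0$. Therefore, \eqref{1.data} holds for small $T$, and $\rho^0>0$, $c^0\ge0$. We have $\xi(s_0)=\xi_0$ and, since $b\theta>1/2>\kappa$,
\begin{align*}
  N(s_0)\le Cd_0+CT^{b\theta}|\alpha|\le Cd_0,\qquad\|\sigma(s_0)\|_{k,0}\le C(d_0+|\alpha|).
\end{align*}
We fix $\Lambda\ge\Lambda_0$ such that $N(s_0)\le\Lambda d_0$. Then we take $T$ so small that $s_0\ge s_*$ and
\begin{align}\label{3.sum}
  \|\sigma(s_0)\|_{k,0}+C_\Lambda\sum_{n=0}^\infty d_n\le\frac\delta2.
\end{align}
By Lemma \ref{lem.step} and \eqref{3.sum}, the solution exists up to $s_{n+1}$ and satisfies \eqref{3.rough}--\eqref{3.fine} on every step, provided that $\|\xi(s_j)\|_\cX\le d_j$ for all $j\le n$.

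If $\cX_u=\{0\}$, this condition always holds. Otherwise, we regard $\xi_n=\xi(s_n)$ as a function of $\xi_0$ and define the open sets
\begin{align*}
  O_0=\{\|\xi_0\|_\cX<d_0\},\qquad O_{n+1}=\{\xi_0\in O_n:\|\xi_{n+1}\|_\cX<d_{n+1}\}.
\end{align*}
We show by induction that $\|\xi_j\|_\cX\le d_j$ on $\overline{O}_n$ for $j\le n$, that $\|\xi_n\|_\cX=d_n$ on $\pa O_n$, and that the Brouwer degree $\deg(\xi_n,O_n,0)$ is not zero. This is clear for $n=0$. If it holds for $n$, then $\xi_{n+1}$ is defined and continuous on $\overline{O}_n$. On $\pa O_n$, we have by \eqref{3.exp} and \eqref{3.fine}:
\begin{align*}
  \|\cT(S)\xi_n\|_\cX\ge3d_{n+1},\qquad\|\xi_{n+1}-\cT(S)\xi_n\|_\cX\le d_{n+1}.
\end{align*}
The linear homotopy between $\cT(S)\xi_n$ and $\xi_{n+1}$ has no zero on $\pa O_n$, and $\cT(S)$ is invertible on $\cX_u$. Hence $\deg(\xi_{n+1},O_n,0)\neq0$. Since $\|\xi_{n+1}\|_\cX\ge2d_{n+1}$ on $\pa O_n$, it follows that $\overline{O}_{n+1}\subset O_n$ and $\|\xi_{n+1}\|_\cX=d_{n+1}$ on $\pa O_{n+1}$. By excision, $\deg(\xi_{n+1},O_{n+1},0)\neq0$, which completes the induction.

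The compact sets $\overline{O}_n$ are nested and nonempty. For $\xi_0$ in their intersection, the solution exists on $[0,T)$, and
\begin{align*}
  \|\sigma\|_{k,0}\le\delta,\qquad N\le Ce^{-\kappa s},\qquad\int_{s_0}^\infty L^{2\theta}\cD ds<\infty.
\end{align*}
The first bound and \eqref{3.sob} show that $|\sigma|\le C$, which gives (i). The other two bounds give (ii) by Sobolev embedding. By (i), $\|\sqrt\rho\|_{L^6}^6\ge C^{-1}\tau^{-3-3b}$. Since the mass is conserved, $\|\na\sqrt\rho\|_{L^2}\to\infty$. Finally, with $\widetilde v=\tau^{1-b}v(t,\tau^b\cdot)$, we infer from (i), (ii), $b<2$, and $\D(V)(0)\neq0$ that
\begin{align*}
  \int_0^T\int_\Omega\rho|\D(v)|^2dxdt\ge\frac1C\int_{s_0}^\infty e^{(2-b)s}\|\D(\widetilde v)\|_{L^2(B_1)}^2ds=\infty.
\end{align*}
Then \eqref{1.E} shows that $E_0\to-\infty$. Theorem \ref{thm.col} is proved.

\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

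We return to the original variables. Let $(\hat\rho,\hat v,\hat c)$ be the solution of Theorem \ref{thm.col}, and suppose that $(\sqrt\rho,\sqrt\rho v,c)$ is an entropy weak solution on $[0,T]$ with the same data. We show that $\rho=\hat\rho$ on $[0,T']$ for every $T'<T$. In view of Theorem \ref{thm.col}(iii), this contradicts $\sqrt\rho\in L^\infty(0,T;H^1(\Omega))$. Constants may now depend on $T'$ and on both solutions.

\subsection{Relative entropy inequality}

Let $\mathbb{S}$ and $\mathbb{A}$ be the symmetric and antisymmetric parts of $\mathbb{T}$, let $\hat A$ be the antisymmetric part of $\na\hat v$, and set $F=\na c-v/\zeta$. By \eqref{1.T}, the gradient of the mass equation reads $\pa_t\na\rho+\diver(\na\rho\otimes v)=-\diver(\sqrt\rho\,\mathbb{T}^T)$. Together with \eqref{1.v}, this gives
\begin{align}\label{4.w}
  \pa_t(\rho w)+\diver(\rho w\otimes v)+\na p(\rho)=\nu\diver(\sqrt\rho\,\mathbb{A})+\rho F
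\end{align}
in the sense of distributions. We write
\begin{align*}
  \mathrm{v}=v-\hat v,\quad\mathrm{w}=w-\hat w,\quad
  \mathrm{z}=\na\log(\rho/\hat\rho)=(\mathrm{w}-\mathrm{v})/\nu.
\end{align*}
These fields only occur multiplied by $\sqrt\rho$. With $h(\rho|\hat\rho)=h(\rho)-h(\hat\rho)-h'(\hat\rho)(\rho-\hat\rho)\ge0$, the relative entropy of \cite{BNV15} is
\begin{align*}
  \mathcal{H}=\int_\Omega\Big(\frac\rho2(|\mathrm{v}|^2+|\mathrm{w}|^2)+2h(\rho|\hat\rho)\Big)dx.
\end{align*}
We test \eqref{1.v} with $-\hat v$, \eqref{4.w} with $-\hat w$, and \eqref{1.rho} with $\frac12(|\hat v|^2+|\hat w|^2)-2h'(\hat\rho)$. We add the results to \eqref{1.ent} and insert the equations for $(\hat\rho,\hat v,\hat w)$. In the viscous terms, we use the identities
\begin{align*}
  -\int_\Omega\rho\mathrm{v}\cdot\frac{\diver(\hat\rho\D(\hat v))}{\hat\rho}dx
  &=\int_\Omega\big((\mathbb{S}-\sqrt\rho\D(\hat v)):\sqrt\rho\D(\hat v)
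  +\rho\mathrm{v}\cdot\D(\hat v)\mathrm{z}\big)dx,\\
  -\int_\Omega\rho\mathrm{w}\cdot\frac{\diver(\hat\rho\hat A)}{\hat\rho}dx
  &=\int_\Omega\big((\mathbb{A}-\sqrt\rho\hat A):\sqrt\rho\hat A+\rho\mathrm{w}\cdot\hat A\mathrm{z}\big)dx,
\end{align*}
which follow from \eqref{1.T} and the antisymmetry of $\hat A$. The pressure terms add up to
\begin{align*}
  -\int_\Omega\Big(2(\gamma-1)h(\rho|\hat\rho)\diver\hat v+\nu\rho p'(\rho)|\mathrm{z}|^2
  +\nu\rho(p'(\rho)-p'(\hat\rho))\mathrm{z}\cdot\na\log\hat\rho\Big)dx.
\end{align*}
We drop the nonpositive terms $-\nu|\mathbb{T}-\sqrt\rho\na\hat v|^2$ and $-\nu\rho p'(\rho)|\mathrm{z}|^2$ and obtain, for a.e.\ $t<T'$,
\begin{align}\label{4.H}
  \mathcal{H}(t)\le\int_0^t\int_\Omega\Big(
  &-\rho\mathrm{v}\cdot(\na\hat v)\mathrm{v}-\rho\mathrm{w}\cdot(\na\hat w)\mathrm{v}
  +\nu\rho\mathrm{v}\cdot\D(\hat v)\mathrm{z}+\nu\rho\mathrm{w}\cdot\hat A\mathrm{z}\\
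  &-2(\gamma-1)h(\rho|\hat\rho)\diver\hat v-\rho(\mathrm{v}+\mathrm{w})\cdot\mathrm{v}/\zeta\nonumber\\
  &-\nu\rho(p'(\rho)-p'(\hat\rho))\mathrm{z}\cdot\na\log\hat\rho
  +\rho(\mathrm{v}+\mathrm{w})\cdot\na(c-\hat c)\Big)dxdt'.\nonumber
\end{align}

\subsection{End of the proof}

The first two lines of \eqref{4.H} are bounded by $C\int_0^t\mathcal{H}dt'$. For the last line, let $g=\sqrt{\rho/\hat\rho}$. Since $\sqrt\rho\,\mathrm{z}=2\sqrt{\hat\rho}\,\na g$, we have $\|\na g\|_{L^2}^2\le C\mathcal{H}$. Denote by $\langle\cdot\rangle$ the average with respect to $\hat\rho dx$. The two solutions have the same mass, so $\langle g^2\rangle=1$ and $0\le\langle g\rangle\le1$. By the Poincar\'e inequality,
\begin{align*}
  \langle(g-1)^2\rangle=2(1-\langle g\rangle)\le2(\langle g^2\rangle-\langle g\rangle^2)\le C\mathcal{H}.
\end{align*}
The Sobolev inequality then gives
\begin{align}\label{4.L3}
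  \|\rho-\hat\rho\|_{L^3}\le C\|g+1\|_{L^6}\|g-1\|_{L^6}\le C\mathcal{H}^{1/2}.
\end{align}
As $p'$ is concave and increasing and $\hat\rho$ is bounded away from zero, $|p'(\rho)-p'(\hat\rho)|\le C|\rho-\hat\rho|$. Furthermore, the smoothing property of the heat semigroup yields
\begin{align*}
  \|\na(c-\hat c)(t)\|_{L^3}\le C\int_0^t(t-t')^{-1/2}\|(\rho-\hat\rho)(t')\|_{L^3}dt'.
\end{align*}
By Young's convolution inequality and \eqref{4.L3}, $\int_0^t\|\na(c-\hat c)\|_{L^3}^2dt'\le C\int_0^t\mathcal{H}dt'$. The last line of \eqref{4.H} is therefore bounded by
\begin{align*}
  C\int_0^t\mathcal{H}^{1/2}\|\sqrt\rho\|_{L^6}\big(\|\rho-\hat\rho\|_{L^3}+\|\na(c-\hat c)\|_{L^3}\big)dt'
  \le C\int_0^t\mathcal{H}dt'.
\end{align*}
Gronwall's inequality shows that $\mathcal{H}=0$, and so $\rho=\hat\rho$ on $[0,T']$. This proves Theorem \ref{thm.non}.

\begin{thebibliography}{99}

\bibitem{BrDe03} D.~Bresch and B.~Desjardins. Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model. {\em Commun. Math. Phys.} 238 (2003), 211--223.

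\bibitem{BNV15} D.~Bresch, P.~Noble, and J.-P.~Vila. Relative entropy for compressible Navier--Stokes equations with density dependent viscosities and applications. arXiv:1504.06882.

\bibitem{CGSS23} G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani. Non-radial implosion for compressible Euler and Navier--Stokes in $\mathbb{T}^3$ and $\R^3$. arXiv:2310.05325.

\bibitem{Cha39} S.~Chandrasekhar. {\em An Introduction to the Study of Stellar Structure}. University of Chicago Press, 1939.

\bibitem{CLZ26} G.-Q.~Chen, L.~Liu, and S.~Zhu. Development of implosions of solutions to the three-dimensional degenerate compressible Navier--Stokes equations. arXiv:2603.10141.

\bibitem{CZZ25} G.-Q.~Chen, J.~Zhang, and S.~Zhu. Global regular solutions of the multidimensional degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry. arXiv:2512.18545.

\bibitem{CiSt12} T.~Cie\'slak and C.~Stinner. Finite-time blowup and global-in-time unbounded solutions to a parabolic--parabolic quasilinear Keller--Segel system in higher dimensions. {\em J. Differ. Eqs.} 252 (2012), 5832--5851.

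\bibitem{CoFe74} R.~Coifman and C.~Fefferman. Weighted norm inequalities for maximal functions and singular integrals. {\em Studia Math.} 51 (1974), 241--250.

\bibitem{FHL26} J.~Fan, X.~Huang, and M.~Lei. Global existence of classical solutions for the multi-dimensional compressible Navier--Stokes--Poisson equations on solid balls for arbitrary spherically symmetric large initial data. arXiv:2604.08946.

\bibitem{GuHu26} Y.~Gu and X.~Huang. Formation of implosion singularities in 3D compressible Navier--Stokes--Korteweg equations. arXiv:2608.10554.

\bibitem{GHJ21} Y.~Guo, M.~Had\v{z}i\'c, and J.~Jang. Larson--Penston self-similar gravitational collapse. arXiv:2011.01013.

\bibitem{GHJS22} Y.~Guo, M.~Had\v{z}i\'c, J.~Jang, and M.~Schrecker. Gravitational collapse for polytropic gaseous stars: self-similar solutions. arXiv:2107.12056.

\bibitem{Hen93} H.~Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. {\em Proc. Amer. Math. Soc.} 118 (1993), 627--634.

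\bibitem{HuJu24} X.~Huo and A.~J\"ungel. Global existence and weak--strong uniqueness for chemotaxis compressible Navier--Stokes equations modeling vascular network formation. {\em J. Math. Fluid Mech.} 26 (2024), no.~11.

\bibitem{JuPh26} A.~J\"ungel and F.~Philipp. Chemotaxis compressible Navier--Stokes equations with density-dependent viscosity modeling vascular network formation. arXiv:2604.24725.

\bibitem{Kaw83} S.~Kawashima. {\em Systems of a Hyperbolic--Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics}. PhD thesis, Kyoto University, 1983.

\bibitem{MRRS22} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel. On the implosion of a compressible fluid II: Singularity formation. {\em Ann. Math.} 196 (2022), 779--889.

\bibitem{TaWi12} Y.~Tao and M.~Winkler. Boundedness in a quasilinear parabolic--parabolic Keller--Segel system with subcritical sensitivity. {\em J. Differ. Eqs.} 252 (2012), 692--715.

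\bibitem{VoHu72} A.~Vol'pert and S.~Hudjaev. On the Cauchy problem for composite systems of nonlinear differential equations. {\em Math. USSR-Sb.} 16 (1972), 517--544.

\bibitem{Win10} M.~Winkler. Does a `volume-filling effect' always prevent chemotactic collapse? {\em Math. Meth. Appl. Sci.} 33 (2010), 12--24.

\bibitem{Win13} M.~Winkler. Finite-time blow-up in the higher-dimensional parabolic--parabolic Keller--Segel system. {\em J. Math. Pures Appl.} 100 (2013), 748--767.

\end{thebibliography}

\end{document}
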